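\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\qbinom}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\title[Colored overpartitions and lattice paths]{Colored overpartitions, lattice paths, and Gordon's conditions with arbitrary gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Mallet showed that overpartitions satisfying Gordon's conditions are equinumerous with families defined by successive ranks, Durfee dissection and lattice paths. We extend their theorem to any number of overlined and non-overlined colors. The equalities between difference conditions, Durfee dissection and paths hold without restriction, and we determine exactly when our successive ranks give the same numbers. As consequences we obtain a positive multiple series for the partitions with $\lambda_\ell-\lambda_{\ell+k-1}\ge d$, for all $k,d\ge2$, and three new interpretations of the products in the Bressoud-Kim theorem. A version of the generating function with two sets of colors contains the overpartition pairs of Lovejoy and Mallet.
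\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k\ge2$ and $1\le i\le k$. The Rogers-Ramanujan identities are the case $k=2$ of the following theorem of Gordon.

\begin{theorem}\cite{go}
The partitions of $n$ with $\lambda_\ell-\lambda_{\ell+k-1}\ge2$ for all $\ell$ and fewer than $i$ ones are equinumerous with the partitions of $n$ having no part congruent to $0$ or $\pm i$ modulo $2k+1$.
\end{theorem}

Andrews interpreted these numbers through successive ranks \cite{an1} and Durfee dissection \cite{an2}, and Burge \cite{bu1,bu2} and Bressoud \cite{br2} linked the interpretations by lattice paths. Corteel and Mallet carried all of this over to overpartitions.

\begin{theorem}\cite{cm}\label{cm}
The following are equinumerous:
\begin{itemize}
\item overpartitions of $n$ with $m$ overlined parts and fewer than $i$ ones, in which $\lambda_\ell-\lambda_{\ell+k-1}$ is at least $1$ when $\lambda_{\ell+k-1}$ is overlined and at least $2$ otherwise;
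\item Frobenius symbols of overpartitions of $n$ with $m$ non-overlined entries in the bottom row and all successive ranks in $[-i+2,2k-i-1]$;
\item overpartitions of $n$ with $m$ overlined parts that are dissected by $i-1$ Durfee squares and then $k-i$ Durfee rectangles;
\item paths of major index $n$ with $m$ South steps that start at height $k-i$ and stay below height $k$.
\end{itemize}
\end{theorem}

This theorem has since been given an analogue for even moduli \cite{clm} and an extension to overpartition pairs \cite{lm}, which has two parameters for overlined parts instead of one. See also \cite{css}.

The difference conditions alone have been taken further in two directions. Bressoud \cite{br1} allowed any number of kinds of non-repeating parts, and the product formulas he conjectured were proved by Kim \cite{kim} and by He, Ji and Zhao \cite{hjz}. One can also replace the gap $2$ by a gap $d$. Here alternating formulas are known in general \cite{fjlmm}, while the positive multiple series that we know of concern $d\le3$ \cite{fjmmt,je} or $k=2$ \cite{tr}.

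We extend Theorem \ref{cm} in both directions at once. Fix colors $1<2<\dots<r$, and declare each of them either overlined or non-overlined, the color $r$ being non-overlined. A part of an overlined color cannot be repeated. Parts are ordered by size and then by color, and adding $1$ to a part does not change its color. Let $\mathbf m=(m_1,\dots,m_{r-1})$.

\begin{theorem}\label{main}
~
\begin{itemize}
\item Let $B_{k,i}(n,\mathbf m,N)$ count the colored overpartitions of $n$ with $m_c$ parts of color $c$, with $N$ blocks and with fewer than $i$ parts of size $1$, such that $\lambda_\ell\ge\lambda_{\ell+k-1}+1$, the inequality being strict if $\lambda_\ell$ is non-overlined.
\item Let $C_{k,i}(n,\mathbf m,N)$ count the colored Frobenius symbols of weight $n$ with $N$ columns, whose labels contain the color $c$ exactly $m_c$ times and whose successive ranks lie in $[-i+2,2k-i-1]$.
\item Let $D_{k,i}(n,\mathbf m,N)$ count the colored overpartitions of $n$ with $m_c$ parts of color $c$ that are exhausted by $i-1$ Durfee squares and then $k-i$ Durfee rectangles, the first of these having size $N$.
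\item Let $E_{k,i}(n,\mathbf m,N)$ count the $(k,i)$-paths of major index $n$ with $m_c$ steps of color $c$ and $N$ peaks.
\end{itemize}
Then, for every choice of colors,
$$B_{k,i}(n,\mathbf m,N)=D_{k,i}(n,\mathbf m,N)=E_{k,i}(n,\mathbf m,N).$$
These numbers equal $C_{k,i}(n,\mathbf m,N)$ for all $n,\mathbf m,N$ if and only if the colors $1,\dots,r-1$ are overlined and $r-1\le k$.
\end{theorem}

The definitions are given in Section 2. Theorem \ref{cm} is the case $r=2$ with the color $1$ overlined.

The generating function can be refined by a partition, the \emph{shape} of $\lambda$. Write $(a;q)_n=\prod_{t=0}^{n-1}(1-aq^t)$ and $(q)_n=(q;q)_n$. Give each part of color $c$ the weight $x_c$, and let $x^\lambda$ be the product of these weights. For a symmetric function $f$, let $f[X]$ be its image under
\begin{equation}\label{super}
p_n\longmapsto\sum_{c\text{ non-overlined}}x_c^n-\sum_{c\text{ overlined}}(-x_c)^n .
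\end{equation}
Let $Q'_\mu=\sum_\nu K_{\nu\mu}(q)s_\nu$ be the modified Hall-Littlewood function.

\begin{theorem}\label{thegf}
Let $\mu$ be a partition with conjugate $(n_1,n_2,\dots)$. The sum of $q^{|\lambda|}x^\lambda$ over the colored overpartitions of shape $\mu$ with fewer than $i$ parts of size $1$ is
\begin{equation}\label{gf}
q^{n_i+n_{i+1}+\cdots}\,Q'_\mu[X]\,\prod_{j\ge1}\frac{q^{\binom{n_j+1}{2}}}{(q)_{n_j-n_{j+1}}}.
\end{equation}
The generating function for the first family of Theorem \ref{main} is the sum of \eqref{gf} over all $\mu$ with $\mu_1<k$.
\end{theorem}

When no color is overlined, we get an Andrews-Gordon sum for every gap.

\begin{corollary}\label{gap}
For $r\ge1$, the generating function for the partitions with $\lambda_\ell-\lambda_{\ell+k-1}\ge r+1$ and fewer than $i$ parts $\le r$, with $x$ marking the number of parts, is
$$
\sum q^{r(n_{r,i}+\dots+n_{r,k-1})}\prod_{c=1}^r\prod_{j=1}^{k-1}
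\left(xq^{c+r(n_{c,j}-1)}\right)^{n_{c,j}-n_{c-1,j}}
\qbinom{n_{c,j-1}-n_{c-1,j}}{n_{c,j}-n_{c-1,j}}_{q^r}.
$$
The sum is over the integers $n_{c,j}$ with $n_{c-1,j}\le n_{c,j}\le n_{c,j-1}$, where $n_{0,j}=0$ and $n_{c,0}=\infty$.
\end{corollary}

Here and below, a Gaussian coefficient in base $q$ with upper entry $\infty$ and lower entry $h$ means $1/(q)_h$.

In Section 7 we treat Bressoud's partitions, which always satisfy the last condition of Theorem \ref{main}. We also extend the generating function to parts carrying two colors, which covers the overpartition pairs of \cite{lm}.

Some cases of Theorem \ref{thegf} are not new. For $r=1$ it is Kur\c sung\"oz's interpretation of the Andrews-Gordon sum \cite{ku}. The shape is a Greene invariant on a cylinder, and such invariants were related to $q$-Whittaker and modified Hall-Littlewood functions by Imamura, Mucciconi and Sasamoto \cite{ims} and by these authors with Scrimshaw \cite{imss}. When all colors are of one kind and there is no condition on the parts of size $1$, Theorems \ref{thegf} and \ref{two} should be regarded as forms of their results. Ding \cite{di} has applied \cite{imss} to a different colored extension of Gordon's partitions. Our proofs do not use these works. They follow the method of Haglund, Haiman and Loehr \cite{hhl}, which identifies a symmetric function by two triangularity properties, using a sign-reversing involution.

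Section 3 proves Theorem \ref{thegf}. Sections 4 and 5 give bijections from paths to Frobenius symbols and from overpartitions to paths. Section 6 deals with Durfee dissection and completes the proof of Theorem \ref{main}. Section 7 contains the applications, and Section 8 lists what remains open.

\section{Definitions on colored overpartitions}

We write $s_c$ for the part of size $s$ and color $c$. For two colors, or two parts, we write $p\preceq p'$ if $p<p'$, or if $p=p'$ and $p$ is non-overlined. Note that $p\le p'\preceq p''\le p'''$ implies $p\preceq p'''$. A \emph{colored overpartition} is a finite sequence $\lambda_1\succeq\lambda_2\succeq\cdots$ of parts of positive size. Its weight $|\lambda|$ is the sum of the sizes. A \emph{chain} is a nonempty word of colors $c_1\succeq c_2\succeq\dots\succeq c_l$. The colors other than $r$, and the chains formed from them, are called \emph{special}.

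Two parts $p\le p'$ of $\lambda$ are \emph{close} if $p'\preceq p+1$. Equal parts are treated as distinct objects. A \emph{cluster} is a set of pairwise close parts; it suffices that the smallest and the largest be close. The \emph{width} $W(\lambda)$ is the largest cardinality of a cluster. The difference condition of Theorem \ref{main} says that $W(\lambda)<k$.

The first \emph{block} of $\lambda$ consists of the largest part, called its \emph{head}, and all the parts close to it. The other blocks are those of the remaining parts. Blocks are clusters and no two heads are close. So the number $N(\lambda)$ of blocks is both the least number of clusters that cover $\lambda$ and the greatest number of pairwise non-close parts.

\begin{definition}
The \emph{shape} of $\lambda$ is the sequence $\mu$ such that $\mu_1+\dots+\mu_j$ is the largest number of parts that can be covered by $j$ clusters.
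\end{definition}

The clusters are the antichains of the partial order ``smaller and not close'', so $\mu$ is a partition by the theorem of Greene and Kleitman \cite{gk}. Its largest part is $W(\lambda)$ and it has $N(\lambda)$ parts.

\begin{definition}
A \emph{colored Frobenius symbol} with $N$ columns consists of nonnegative integers $a_j,b_j$ and labels $v_j$, for $1\le j\le N$. A label is either the one-letter word $r$ or a special chain. We require
$$a_{j+1}\ge a_j+|v_j|,\qquad b_{j+1}\ge b_j+\chi(v_j=r),$$
with at least one strict inequality if $v_jv_{j+1}$ is a special chain. Here $|v|$ is the length of $v$ and $\chi$ is the indicator function. The weight is $\sum_j(a_j+b_j+|v_j|)$.

Put $\alpha_j=a_j-\sum_{t<j}|v_t|$ and $\beta_j=b_j-\sum_{t<j}\chi(v_t=r)$. For $s\le j$, take the greatest length of a special chain that is a subword of $v_s\cdots v_j$ (zero if there is none), and subtract the number of letters $r$ in $v_s\cdots v_j$. Let $L(s,j)$ be the maximum of this number and $1$. The \emph{successive ranks} are the numbers
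$$
R_j^-=\min_{s\le j}\big(\alpha_j-\beta_s-L(s,j)+1\big),\qquad
R_j^+=\max_{s\le j}\big(\alpha_s-\beta_j+L(s,j)-1\big).
$$
\end{definition}

Subwords need not be consecutive. In the setting of Theorem \ref{cm} we have $L=1$, so $R_j^-=R_j^+=\alpha_j-\beta_j$. If we overline $b_j$ when $v_j=r$ and reverse the order of the columns, we get the symbols and ranks of \cite{cm}.

\begin{definition}\label{durfee}
To remove a \emph{Durfee square} from $\lambda$, visit the colors $1,\dots,r$ in order. Suppose that $l$ parts have been removed for this square when we reach the color $c$, and that the parts of color $c$ have sizes $\pi_1\ge\pi_2\ge\cdots$.
\begin{itemize}
\item If $c$ is overlined, remove the parts with $\pi_t>l$.
\item Otherwise, remove the parts with $\pi_t\ge l+t$.
\end{itemize}
The \emph{size} $n$ of the square is the total number of parts removed. To remove a \emph{Durfee rectangle} of size $n$, do the same and then, if $n>0$, remove one more part $n_r$. The rectangle exists only if this part is available.
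\end{definition}

Successive squares and rectangles are removed from what is left. In the setting of Theorem \ref{cm}, the first square is the generalized Durfee square of \cite{cm} and the later ones are ordinary Durfee squares. Systems of Durfee rectangles for tuples of partitions also appear in \cite{bo}.

\begin{definition}
A \emph{path} is a word $w_1w_2\cdots$ on $\{0,1,\dots,r\}$ with finitely many nonzero letters, read as a walk in the cone $h_1\ge\dots\ge h_r\ge0$ that starts at $(k-i,\dots,k-i)$.
\begin{itemize}
\item A step $0$ subtracts $1$ from every positive coordinate.
\item A step of color $c$ has \emph{height} $h_c+1$. It replaces $h_b$ by $\max(h_b,h_c+1)$ for every $b\preceq c$.
\end{itemize}
It is a \emph{$(k,i)$-path} if all heights are less than $k$. A position $t$ is a \emph{peak} if $w_t\ne0$ and $w_tw_{t+1}$ is not a chain. The \emph{major index} is the sum of the peaks.
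\end{definition}

In the setting of Theorem \ref{cm} we always have $h_1=h_2$. The letter $2$ is then a North-East step, the letter $1$ is a North-East step followed by a South step, and $0$ is a South-East step, or an East step on the axis. After deleting the final East steps, these are the paths of \cite{cm}.

\section{Clusters and generating function}

We prove Theorem \ref{thegf}. In this section the largest color may be overlined. We use plethystic notation with $\Omega=\sum_nh_n$, coefficients in $\mathbb Q((q))$, and the dominance order on partitions. For $\mu'=(n_1,n_2,\dots)$ put
$$b_\mu=\prod_j(q)_{n_j-n_{j+1}},\qquad \phi_\mu=q^{\sum_j\binom{n_j+1}2}/b_\mu .$$

We recall some facts from \cite[Ch.~III]{mac}. First,
\begin{equation}\label{tri}
Q'_\mu\in s_\mu+\operatorname{span}\{s_\nu:\nu>\mu\},\qquad
Q'_\mu[(1-q)X]\in b_\mu m_\mu+\operatorname{span}\{m_\nu:\nu<\mu\}.
\end{equation}
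Next, if $Q'_\mu[X+Y]=\sum_\kappa Q'_\kappa[X]Q'_{\mu/\kappa}[Y]$, then
\begin{equation}\label{cauchy}
Q'_\kappa[X]\,\Omega\Big[\frac{XY}{1-q}\Big]=\sum_\mu\frac{b_\kappa}{b_\mu}Q'_{\mu/\kappa}[Y]\,Q'_\mu[X].
\end{equation}
Finally, suppose that $Y$ consists of one color of weight $y$, and let $\kappa'=(l_1,l_2,\dots)$. By \cite{la}, $Q'_{\mu/\kappa}[Y]$ equals
\begin{equation}\label{branch}
\prod_jy^{n_j-l_j}q^{\binom{n_j-l_j}2}\qbinom{n_j-l_{j+1}}{n_j-l_j}_q
\qquad\text{or}\qquad
\prod_jy^{n_j-l_j}\qbinom{n_j-n_{j+1}}{n_j-l_j}_q,
\end{equation}
according as the color is non-overlined or overlined.

The \emph{standardization} of a word of colors $c_1\cdots c_M$ is the permutation $\sigma$ such that, for $t<t'$, we have $\sigma_t<\sigma_{t'}$ if and only if $c_t\succeq c_{t'}$. Let $T$ be the recording tableau of $\sigma$ under the Robinson-Schensted correspondence, and let $\nu$ be its shape. For an interval $J$ of positions, let $G_e(J)$ be the largest size of a union of $e$ increasing subsequences of $\sigma$ inside $J$. We use two standard properties.
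\begin{itemize}
\item[(S1)] $G_e(J)$ depends only on $T$, and $G_e([1,M])=\nu_1+\dots+\nu_e$. This is Greene's theorem \cite{gr}, together with the compatibility of Knuth equivalence for $\sigma^{-1}$ with restriction to an interval of values.
\item[(S2)] The words with a given tableau $T$ have generating function $s_\nu[X]$. This is the expansion of $s_\nu[X]$ in super quasisymmetric functions; see \cite[\S4]{hhl}.
\end{itemize}

\begin{lemma}\label{lower}
There is a symmetric function $F_{\mu,i}\in\operatorname{span}\{s_\nu:\nu\ge\mu\}$ such that, for every choice of colors, the sum in Theorem \ref{thegf} is $F_{\mu,i}[X]$.
\end{lemma}

\begin{proof}
List the $M=|\mu|$ parts by increasing size, and those of equal size by decreasing color. Let $\mathbf s$ be the sequence of sizes and $\sigma$ the standardization of the word of colors. Given $\mathbf s$, a word arises in this way if and only if $\sigma$ increases on each run of equal sizes, which is a condition on $(\mathbf s,T)$. The clusters are the increasing subsequences of $\sigma$ whose sizes differ by at most $1$. So the shape $\mu$ depends only on $(\mathbf s,\sigma)$, and $\mu\le\nu$ by (S1).

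We claim that
\begin{equation}\label{greene}
\mu_1+\dots+\mu_j=\max\sum_aG_{e_a}(J_a).
\end{equation}
The maximum is over disjoint intervals $I_a$ of sizes and integers $e_a\ge\max(1,|I_a|-1)$ with $\sum e_a\le j$, and $J_a$ is the set of positions whose size lies in $I_a$.

Given $j$ clusters, link two of them when they share a size. A connected group of $e$ clusters occupies an interval of at most $e+1$ sizes, and different groups occupy disjoint intervals. This proves $\le$.

Conversely, take a union of $e$ increasing subsequences within $e+1$ consecutive sizes. It cannot contain $e+1$ pairwise non-close parts, as these would have consecutive sizes and would form a decreasing subsequence. So it is covered by $e$ clusters, which proves $\ge$.

By \eqref{greene} and (S1), the shape depends only on $(\mathbf s,T)$. By (S2) we may take $F_{\mu,i}=\sum q^{|\mathbf s|}s_{\nu}$, summed over the allowed pairs $(\mathbf s,T)$ that give the shape $\mu$ and have fewer than $i$ ones in $\mathbf s$.
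\end{proof}

\begin{lemma}\label{upper}
We have $F_{\mu,i}[(1-q)X]\in\operatorname{span}\{m_\nu:\nu\le\mu\}$.
\end{lemma}

\begin{proof}
Use the colors $1<\dots<M<\bar M<\dots<\bar1$, where the barred ones are overlined, and put $x_a=z_a$ and $x_{\bar a}=-qz_a$. By \eqref{super}, the generating function is $F_{\mu,i}[(1-q)(z_1+\dots+z_M)]$.

Say that the parts $s_a$ and $(s-1)_{\bar a}$ have \emph{index} $a$ and \emph{site} $s$. Their weights are $q^sz_a$ and $-q^sz_a$. Parts are ordered by site and then by $\bar M<\dots<\bar1<1<\dots<M$. Two parts are close if and only if they have the same site, or they have consecutive sites and the color at the higher site is $\preceq$ the other color in this last order.

Suppose that some part of some index $a$ has site at least $a+2$. Take the least such $a$, and let $s$ be the largest site of a part of index $a$. If $(s-1)_{\bar a}$ is a part, change it into $s_a$. Otherwise change one part $s_a$ into $(s-1)_{\bar a}$. This is a sign-reversing involution. It does not touch the parts of size $1$, because $s\ge3$.

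It also preserves closeness, and therefore the shape. Indeed, a color of index greater than $a$ compares in the same way with $a$ and with $\bar a$. A part of index less than $a$ has site at most $a\le s-2$. No part of index $a$ has site $s+1$. A part of index $a$ and site $s-1$ is close to the changed part, in either state, exactly when it is non-overlined.

In the terms that remain, every part of index $a$ has site at most $a+1$. The parts of index at most $j$ then lie between $1_1$ and $(j+1)_j$. They are covered by the $j$ clusters $\{p:a_a\le p\le(a+1)_a\}$, $1\le a\le j$. Hence the total degree in $z_1,\dots,z_j$ is at most $\mu_1+\dots+\mu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thegf}]
Expand $F_{\mu,i}$ in the basis $Q'_\nu$. By \eqref{tri}, Lemma \ref{lower} allows only $\nu\ge\mu$ and Lemma \ref{upper} allows only $\nu\le\mu$. So $F_{\mu,i}$ is a multiple of $Q'_\mu$, and the multiplier is the coefficient of $Q'_\mu$ in
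$$\sum_\nu F_{\nu,i}[X]=\sum_{f=0}^{i-1}q^fh_f[X]\,\Omega\Big[\frac{q^2X}{1-q}\Big],$$
where $f$ is the number of parts of size $1$. Since $h_f=Q'_{(f)}$, equation \eqref{cauchy} shows that the term $f$ contributes $q^{2|\mu|-f}b_{(f)}Q'_{\mu/(f)}[1]/b_\mu$. By \eqref{branch}, this is $\phi_\mu q^{n_1+n_2+\cdots}$ for $f=0$, and
$$\phi_\mu\left(q^{n_{f+1}+n_{f+2}+\cdots}-q^{n_f+n_{f+1}+\cdots}\right)$$
for $f\ge1$. The sum telescopes to $\phi_\mu q^{n_i+n_{i+1}+\cdots}$. The last assertion of the theorem follows from $\mu_1=W(\lambda)$.
\end{proof}

\section{Paths and successive ranks}

In this section we compare $C_{k,i}$ with $E_{k,i}$. The bijection extends those of \cite{br2,cm}.

Put $\hat v=v$ for a special chain $v$, and $\hat v=r0$ for $v=r$. A path with $N$ peaks factors uniquely as
$$0^{d_1}r^{e_1}\hat v_1\;0^{d_2}r^{e_2}\hat v_2\cdots0^{d_N}r^{e_N}\hat v_N\;000\cdots,$$
where the $v_j$ are labels and the $j$th peak is the last letter of $v_j$. The integers $d_j,e_j\ge0$ are arbitrary, except that $d_{j+1}+e_{j+1}>0$ when $v_jv_{j+1}$ is a special chain. Let $H_j$ be the value of $h_r$ just before $\hat v_j$, which is also its value just after. Then $H_0=k-i$ and
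$$H_j=\max(H_{j-1}-d_j,0)+e_j.$$

For $\rho\in\mathbb Z$ write $\|\rho\|=\max(\rho,-1-\rho)$.

\begin{lemma}\label{fold}
Let $\|\rho\|=H$. There is a unique bijection $(d,e)\mapsto(d',e')$ of $\mathbb Z_{\ge0}^2$ with $d'+e'=d+e$ and $\|\rho-d'+e'\|=\max(H-d,0)+e$. If $\rho\ge0$, it fixes the pairs with $d\le H$, and hence permutes those with $d>H$. Replacing $\rho$ by $-1-\rho$ exchanges $d'$ and $e'$.
\end{lemma}

\begin{proof}
Since $\|-1-\rho\|=\|\rho\|$, we may assume $\rho=H$. Fix $S=d+e$. The numbers $\|H-S+2e'\|$, $0\le e'\le S$, are distinct by parity. If $d\le H$, then $e'=e$ is a solution. The remaining pairs have $0\le e<S-H$, and the required value is $e$. For $0\le e'<S-H$, the numbers $\|H-S+2e'\|$ lie in $[0,S-H-1]$, so they take each of these values once.
\end{proof}

Start from $\rho_0=k-i$. For $j=1,\dots,N$, apply the lemma to $(d_j,e_j)$ with $\rho=\rho_{j-1}$, and put
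$$\alpha_j=d'_1+\dots+d'_j,\qquad\beta_j=e'_1+\dots+e'_j,\qquad\rho_j=k-i-\alpha_j+\beta_j .$$
Then $\|\rho_j\|=H_j$. The inequalities defining a Frobenius symbol say that $d'_j,e'_j\ge0$, and that $d'_{j+1}+e'_{j+1}>0$ when $v_jv_{j+1}$ is a special chain. So we have a bijection from all paths with $N$ peaks to all symbols with $N$ columns. The $j$th peak is at position $a_j+b_j+|v_j|$, so the major index becomes the weight.

The successive ranks lie in $[-i+2,2k-i-1]$ if and only if, for all $s\le j$,
\begin{align}
\rho_s+L(s,j)-(d'_{s+1}+\dots+d'_j)&<k,\label{U}\\
-1-\rho_s+L(s,j)-(e'_{s+1}+\dots+e'_j)&<k.\label{V}
\end{align}
These restate $R_j^-\ge-i+2$ and $R_j^+\le2k-i-1$, which suffice because $R_j^-\le R_j^+$.

\begin{lemma}
A path is a $(k,i)$-path if and only if, for all $s\le j$,
\begin{equation}\label{star}
H_s+L(s,j)-(d_{s+1}+\dots+d_j)<k.
\end{equation}
\end{lemma}

\begin{proof}
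Consider a special chain occurring as a subword of the steps made so far. Its \emph{score} is its length, plus the value of $h_r$ at its first letter, minus the number of steps $0$ made since that letter. By induction on the number of steps, for $c<r$ the coordinate $h_c$ is the maximum of $h_r$ and of the scores of the special chains whose last letter is $\succeq c$. So the height of a special step is the best score of a special chain ending with that step.

A chain that starts in $v_s$ and ends in $v_j$ has, at its last letter, a score no greater than the left side of \eqref{star}. A step $r$ in $r^{e_j}\hat v_j$ has height at most $H_j+1$. Hence \eqref{star} is sufficient.

Conversely, take a $(k,i)$-path. If $L(s,j)=1$, then \eqref{star} holds because the first step of $v_s$ has height at least $H_s+1$. Otherwise take a longest special chain in $v_s\cdots v_j$, and say that it starts in $v_t$. Since $H_t\ge H_s-(d_{s+1}+\dots+d_t)$, its score at its last letter is at least the left side of \eqref{star}.
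\end{proof}

\begin{proposition}\label{ranks}
We have $C_{k,i}(n,\mathbf m,N)=E_{k,i}(n,\mathbf m,N)$ for all $n,\mathbf m,N$ if and only if there is no special chain of length $k+1$, that is, if and only if the special colors are overlined and $r-1\le k$.
\end{proposition}

\begin{proof}
For $s=j$, condition \eqref{star} is always equivalent to \eqref{U} and \eqref{V} together. We show that this also holds whenever $L(s,j)\le k$. By symmetry assume $\rho_s=H_s\ge0$, so that \eqref{V} is automatic. If $d_t\le H_{t-1}$ for all $s<t\le j$, then $d'_t=d_t$ for these $t$, and \eqref{U} is \eqref{star}. Otherwise let $t$ be the first such index with $d_t>H_{t-1}$. By Lemma \ref{fold} the earlier pairs are unchanged and $d'_t>H_{t-1}$. As $H_{t-1}\ge H_s-(d_{s+1}+\dots+d_{t-1})$, the sums in \eqref{U} and \eqref{star} both exceed $H_s$, and both inequalities hold. This proves the ``if'' part.

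Now let $v$ be a special chain of length $k+1$, and let $\mathbf m$ count its letters. We consider only symbols that satisfy the conditions with $s=j$.

Suppose $k=2$, write $v=c_1c_2c_3$, and take $N=3$. Then $H_j=0$ and $|v_j|=1$ for all $j$. The conditions can differ only for $(s,j)=(1,3)$ and $v_1v_2v_3=v$. There \eqref{star} holds, because $d_2,d_3\ge1$. So every symbol counted by $C_{k,i}$ comes from a $(k,i)$-path. But the $(k,i)$-path $0^{k-i}c_10c_20c_300\cdots$ violates \eqref{U}.

Suppose $k\ge3$ and take $N=2$. The conditions can differ only when $v_1v_2=v$ with $|v_1|,|v_2|<k$. Fix such labels and the first column, say with $\rho_1\ge0$, and put $K=k-|v_2|$. The second column is subject to $-K\le\rho_2<K$, and each of \eqref{U}, \eqref{V}, \eqref{star} excludes finitely many choices for it. Condition \eqref{star} excludes $d_2\le H_1+1$, and \eqref{U} excludes $d'_2\le H_1+1$. The choices with $d_2\le H_1$ are those with $d'_2\le H_1$. There are $K$ choices with $d_2=H_1+1$, but $K+1$ with $d'_2=H_1+1$. So the rank conditions exclude strictly more.

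Only finitely many values of $\rho_1$ occur, and adding $1$ to all $a_j$ and $b_j$ adds $4$ to the weight without affecting the conditions. Hence $\sum_n(E_{k,i}-C_{k,i})(n,\mathbf m,2)q^n=P(q)/(1-q^4)$ for a polynomial $P$ with $P(1)>0$.
\end{proof}

\section{Paths and multiplicities}

We now prove that $B_{k,i}=E_{k,i}$.

\begin{proposition}\label{mult}
There is a bijection from colored overpartitions to paths that sends the weight to the major index, the number of blocks to the number of peaks, and the number of parts of each color to the number of steps of that color. It sends $\lambda$ to a $(k,i)$-path if and only if $W(\lambda)<k$ and $\lambda$ has fewer than $i$ parts of size $1$.
\end{proposition}

For $r=1$ this is Burge's correspondence \cite{bu1}. For the moment we allow parts of any integer size. Let $\Phi(\lambda)$ be obtained by subtracting $1$ from the head of every block.

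\begin{lemma}\label{Phi}
The map $\Phi$ is a bijection on colored overpartitions with integer sizes, and it preserves $N$ and $W$.
\end{lemma}

\begin{proof}
Let the blocks be $A_1,\dots,A_N$, with heads $p_1>\dots>p_N$. Let $A'_j$ be $A_j$ with $p_j$ replaced by $p_j-1$. Every other part $p$ of $A_j$ satisfies $p_j-1\preceq p\preceq p_j$. So $A'_j$ is a cluster with smallest part $p_j-1$ and with no repeated overlined part. As $p_j$ and $p_{j+1}$ are not close, either $p_{j+1}<p_j-1$, or these two parts are equal and overlined. In both cases all the parts of $A'_{j+1}$ are smaller than $p_j-1$. Thus $\Phi(\lambda)$ is a colored overpartition.

The parts $p_j-1$ are pairwise non-close. So $N$ is preserved, and $A'_N,\dots,A'_1$ are the blocks of $\Phi(\lambda)$ formed from the smallest part upwards. Let $\Phi^*$ form blocks in this way and add $1$ to the smallest part of each. Then $\Phi^*\Phi$ is the identity. Reversing the order of the sizes and of the colors exchanges $\Phi$ and $\Phi^*$, so $\Phi\Phi^*$ is the identity too.

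By the same symmetry, it remains to show that $\Phi$ does not decrease $W$. A cluster $A$ of $\lambda$ contains at most one head. If it contains none, it is a cluster of $\Phi(\lambda)$. Suppose that it contains $p_j$. If $A\subseteq A_j$, then $|A|\le|A'_j|$. Otherwise its largest part $p$ is a part of $A_{j-1}$ other than the head, and $p_j\le p_{j-1}-1\preceq p$. Replacing $p_j$ by $p_{j-1}-1$ gives a cluster of $\Phi(\lambda)$ with $|A|$ parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
Let $\lambda$ have positive parts. At most one head has size $1$, so $\Phi(\lambda)$ has at most one part of size $0$. Let $w_1$ be its color, or $0$ if there is no such part, and let $\partial\lambda$ be the rest of $\Phi(\lambda)$. Since $\Phi^*$ raises the smallest part, every pair $(w_1,\partial\lambda)$ comes from exactly one $\lambda$. Also $|\lambda|=|\partial\lambda|+N(\lambda)$. Iterating, we get a bijection $\lambda\mapsto w_1w_2\cdots$ that respects the colors.

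If $w_1=0$, then $N(\lambda)=N(\partial\lambda)$. If $w_1=c\ne0$, the part $0_c$ joins the last block of $\partial\lambda$ exactly when the head of that block is $\preceq1_c$, that is, when $w_1w_2$ is a chain. So $N(\lambda)-N(\partial\lambda)$ is $1$ if the position $1$ is a peak, and $0$ otherwise. It follows that $N(\partial^t\lambda)$ is the number of peaks greater than $t$, and that $|\lambda|=\sum_{t\ge0}N(\partial^t\lambda)$ is the major index.

To follow the heights, adjoin to $\lambda$ a collection $u$ of parts of size $0$, and put $h_b=\#\{p\in u:p\succeq0_b\}$. This collection plays the role of the carrier in the box-ball system \cite{tm,hi}. If $w_1=0$, then $u$, if nonempty, is the last block of $\lambda\cup u$. If $w_1=c$, then the parts $p\succeq0_c$ of $u$ join the last block of $\lambda$, and the others, if any, form a new block. Hence $\Phi(\lambda\cup u)$ consists of $\partial\lambda$, a collection $u'$ of parts of size $0$, and at most one part of size $-1$, where:
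\begin{itemize}
\item if $w_1=0$, then $u'$ is $u$ without its largest part;
\item if $w_1=c$, then $u'$ is obtained by deleting the largest part $p\not\succeq0_c$ of $u$, if there is one, and adding $0_c$.
\end{itemize}
In the first case every positive $h_b$ drops by $1$. In the second case $h_b$ changes only if $b\preceq c$ and $h_b=h_c$, and it then increases by $1$. So $(h_b)$ makes the step $w_1$. In the second case we also have $|u'|=\max(|u|,h_c+1)$, where $|u|$ denotes the number of parts.

A cluster that contains the part of size $-1$ lies in the image of the last block, so it has at most $|u|$ parts. Since $u$ is a cluster, Lemma \ref{Phi} gives
$$W(\lambda\cup u)=\max\big(|u|,\,W(\partial\lambda\cup u')\big).$$
By iteration, $W(\lambda\cup u)$ is the maximum of $|u|$ and of the heights of all the steps.

Now let $u$ consist of $k-i$ copies of $0_r$. The positive parts close to $0_r$ are those of size $1$. So $W(\lambda\cup u)<k$ if and only if $W(\lambda)<k$ and $\lambda$ has fewer than $i$ parts of size $1$.
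\end{proof}

\begin{example}
Let $r=3$ with the colors $1$ and $2$ overlined, and let $k=4$, $i=2$. The overpartition $(4_3,3_2,3_1,2_3,1_2)$ has weight $13$ and blocks $\{4_3\}$, $\{3_2,3_1,2_3\}$, $\{1_2\}$. Its path is $202000331\,00\cdots$, with peaks at $1$, $3$ and $9$. The corresponding Frobenius symbol has $a=(0,2,5)$, $b=(0,0,3)$, labels $2,2,1$ and ranks $R^-=R^+=(0,1,0)$.
\end{example}

\section{Paths and successive Durfee squares}

\begin{proposition}\label{dur}
Let $\mu'=(n_1,\dots,n_{k-1})$. Then \eqref{gf} is the generating function for the colored overpartitions exhausted by $i-1$ Durfee squares and then $k-i$ Durfee rectangles, of sizes $n_1,\dots,n_{k-1}$. Here the extra part of a rectangle is not marked by $x_r$. The sizes in such a dissection are always non-increasing.
\end{proposition}

\begin{proof}
Fix a color $c$, and ignore the extra parts for now. For the $j$th square or rectangle, let $l_j$ be the number of parts removed when we reach the color $c$, and let $t_j$ be the number removed when we leave it. The $l_j$ depend only on the colors less than $c$. Assume inductively that they are non-increasing, and put $l_0=t_0=\infty$.

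If $c$ is non-overlined, the parts of color $c$ left after stage $j-1$ have size at most $t_{j-1}$. So stage $j$ removes $t_j-l_j$ parts with sizes in $[t_j,t_{j-1}]$. If $c$ is overlined, stage $j$ removes $t_j-l_j$ distinct parts with sizes in $[l_j+1,l_{j-1}]$. In both cases $t_j\le t_{j-1}$, and any choice of such parts produces these numbers $t_j$. The generating function for the parts of color $c$ is therefore
$$
\prod_j(x_cq^{t_j})^{t_j-l_j}\qbinom{t_{j-1}-l_j}{t_j-l_j}_q
\quad\text{or}\quad
\prod_jx_c^{t_j-l_j}q^{\binom{t_j+1}2-\binom{l_j+1}2}\qbinom{l_{j-1}-l_j}{t_j-l_j}_q .
$$

Let $\kappa'=(l_j)$ and $\tau'=(t_j)$. Expand the Gaussian coefficients and use
$$t(t-l)=\binom{t+1}2-\binom{l+1}2+\binom{t-l}2 .$$
By \eqref{branch}, in both cases the product equals $(\phi_\tau/\phi_\kappa)\,Q'_{\tau/\kappa}[Y]$, where $Y$ is the single color $c$. Multiplying over $c$ and summing over the intermediate partitions gives $\phi_\mu Q'_\mu[X]$.

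The extra part of the $j$th rectangle has size $n_j$, so it fits between the parts of color $r$ removed at stages $j$ and $j+1$. These parts contribute $q^{n_i+\dots+n_{k-1}}$.
\end{proof}

By Theorem \ref{thegf} and Proposition \ref{dur} we have $B_{k,i}=D_{k,i}$, with the whole sequence of Durfee sizes corresponding to the conjugate of the shape. Together with Propositions \ref{ranks} and \ref{mult}, this proves Theorem \ref{main}.

\section{New partition theorems}

\subsection{Proof of Corollary \ref{gap}}

Take $r$ non-overlined colors and replace $s_c$ by the integer $r(s-1)+c$. Two parts are close if and only if they differ by at most $r$. By Theorem \ref{thegf}, the generating function is the sum of \eqref{gf} over $\mu_1<k$, after the substitutions $q\to q^r$ and $x_c\to xq^{c-r}$. Expanding it as in the proof of Proposition \ref{dur} gives the stated series. \qed

\subsection{Bressoud's partitions}

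Let $0<\theta_1<\dots<\theta_{r-1}<\theta_r=\eta$ be integers with $\theta_c+\theta_{r-c}=\eta$ for $c<r$. Let the special colors be overlined, and replace $s_c$ by $\eta(s-1)+\theta_c$. The first family of Theorem \ref{main} becomes Bressoud's family $B_1$ \cite{br1}. Kim \cite{kim} (see also \cite{hjz}) proved that for $k\ge i\ge r-1$ its generating function is
\begin{equation}\label{kim}
\frac{(q^{I};q^K)_\infty(q^{K-I};q^K)_\infty(q^K;q^K)_\infty}{(q^\eta;q^\eta)_\infty}\prod_{c=1}^{r-1}(-q^{\theta_c};q^\eta)_\infty,
\end{equation}
where $K=\eta(2k-r+2)$ and $I=\eta(2i-r+1)/2$. Since $r-1\le k$, all of Theorem \ref{main} applies.

\begin{corollary}
Let $k\ge i\ge r-1$. Give an object with parameters $(n,\mathbf m,N)$ the weight $\eta n-\sum_c(\eta-\theta_c)m_c$. Then \eqref{kim} is the generating function for each of the families counted by $C_{k,i}$, $D_{k,i}$ and $E_{k,i}$.
\end{corollary}

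\subsection{Parts with two colors}

Take two arbitrary ordered sets of colors, with alphabets $X$ and $Y$ as in \eqref{super}. A \emph{bicolored overpartition} is a finite multiset of pairs $(p,b)$, where $p=s_c$ is a part with a $Y$-color $c$ and $b$ is an $X$-color. A pair cannot be repeated if exactly one of $b$ and $c$ is overlined. It has size $s$ and weight $q^sx_by_c$. A \emph{cluster} is a submultiset that can be listed as $(p_1,b_1),\dots,(p_l,b_l)$ with
$$p_1\preceq\dots\preceq p_l\preceq p_1+1,\qquad b_1\succeq\dots\succeq b_l .$$
If one of the two sets is a single non-overlined color, we recover the clusters of Section 2.

\begin{theorem}\label{two}
The generating function for the bicolored overpartitions with no cluster of $k$ pairs, and no cluster of $i$ pairs of size $1$, is
$$\sum_{\mu_1<k}\frac{q^{|\mu|+n_i+\dots+n_{k-1}}}{b_\mu}\,Q'_\mu[X]\,Q'_\mu[Y],\qquad\text{where } n_j=\mu'_j .$$
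\end{theorem}

Suppose that each set consists of an overlined color followed by a non-overlined one. Let $f_s$ count the pairs of size $s$ with no overline. Let $g_s$ count those with at most one overline, except that $g_s=1$ if the size $s$ occurs only with two overlines. The conditions then read $g_1<i$ and $f_s+g_{s+1}<k$. These are the frequency conditions for overpartition pairs in \cite{lm}.

\begin{proof}
Among the objects with no cluster of $i$ pairs of size $1$, let $G$ be the generating function for those with no cluster of $k$ pairs, and let $G'$ be that of the others. We show that, as functions of $X$, the series $G'$ involves only the $Q'_\mu$ with $\mu_1\ge k$ and $G$ only those with $\mu_1<k$. We then compute $G+G'$.

\emph{Step 1.} List the pairs by increasing $p$. Break ties by decreasing $b$ if $p$ is non-overlined, and by increasing $b$ otherwise. Let $\sigma$ be the standardization of the word of $X$-colors. The only constraint is that $\sigma$ increases on each non-overlined tie and decreases on each overlined tie. The clusters are the increasing subsequences that lie in a factor of the form $\{p':p\le p'\preceq p+1\}$. By (S1) and (S2), $G$ and $G'$ are given by symmetric functions of $X$ that do not depend on the choice of $X$-colors. Moreover $G'$ involves only the $s_\nu[X]$ with $\nu_1\ge k$, hence only the $Q'_\mu[X]$ with $\mu_1\ge k$. Applying the same description to the pairs of size $1$ gives
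\begin{equation}\label{total}
G+G'=\Omega\Big[\frac{q^2XY}{1-q}\Big]\sum_{\nu_1<i}q^{|\nu|}s_\nu[X]s_\nu[Y].
\end{equation}

\emph{Step 2.} By \eqref{tri}, it suffices to show that $G[X+(1-q)z]$ has degree less than $k$ in $z$. Add a smallest, non-overlined $X$-color $z$ of weight $z$, and a largest, overlined $X$-color $\bar z$ of weight $-qz$. Say that $(P,z)$ and $(P-1,\bar z)$ have \emph{site} $P$. If all sites have size $1$, the pairs with a new color form a cluster, so there are fewer than $k$ of them.

Otherwise let $P$ be the largest site. Exactly one of $(P,z)$ and $(P-1,\bar z)$ cannot be repeated. If that one is present, change it into the other; if it is absent, change one copy of the other into it. This matches two objects $\lambda^z$ and $\lambda^{\bar z}$ of opposite weights, named after the color of the changed pair.

They have the same clusters. In a cluster of $\lambda^{\bar z}$ the changed pair must come first, and it can be moved to the end as $(P,z)$. In a cluster of $\lambda^z$ it can be taken to come last, by the maximality of $P$. Such a cluster contains no pair $(p,\bar z)$. Indeed $P\preceq p+1$ would force $P=p+1$ to be non-overlined, and then $(p,\bar z)$ is absent from $\lambda^z$. So the changed pair can be moved to the front as $(P-1,\bar z)$.

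The two objects therefore contribute nothing to $G$, unless $P$ has size $2$, the object $\lambda^z$ is counted by $G$, and $\lambda^{\bar z}$ has a cluster $(P-1,\bar z),\xi_1,\dots,\xi_{i-1}$ of pairs of size $1$. In this case $\lambda^z$ has no pair of color $\bar z$, since such a pair could replace $(P-1,\bar z)$ in that cluster. It has at most $i-1$ pairs of color $z$ and size $1$. Its pairs of color $z$ and size $2$ form a cluster together with $\xi_1,\dots,\xi_{i-1}$, so there are at most $k-i$ of them. Its degree in $z$ is thus less than $k$.

\emph{Step 3.} The involution $\omega$ sends $Q'_\mu$ to the Macdonald polynomial $P_{\mu'}(x;q,0)$. In $M$ ordinary variables, this polynomial is an eigenfunction of
$$\mathcal D=\sum_{|S|=i-1}\ \prod_{a\in S,\,b\notin S}\frac{x_a}{x_a-x_b}\ \prod_{b\notin S}T_{q,x_b}$$
with eigenvalue $q^{n_i+n_{i+1}+\cdots}$, where $T_{q,x}$ replaces $x$ by $qx$. This is the lowest order in $t$ of the eigenvalue equation for Macdonald's operator of order $M-i+1$ \cite[Ch.~VI, \S\S3--5]{mac}. Apply $\mathcal D$ to
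$$\Omega\Big[\frac{XY}{1-q}\Big]=\sum_\mu\frac{P_{\mu'}(x;q,0)P_{\mu'}(y;q,0)}{b_\mu}.$$
The shifts for a given $S$ turn the left side into $\Omega[qXY/(1-q)]\sum_\nu s_\nu(x_S)s_\nu(y)$, where $\nu$ has fewer than $i$ parts. Laplace expansion of the alternant gives
$$\sum_{|S|=i-1}s_\nu(x_S)\prod_{a\in S,\,b\notin S}\frac{x_a}{x_a-x_b}=s_\nu(x).$$
Let $M\to\infty$, apply $\omega$ in both alphabets, and replace $X$ by $qX$. We find that \eqref{total} equals
$$\sum_\mu\frac{q^{|\mu|+n_i+n_{i+1}+\cdots}}{b_\mu}Q'_\mu[X]Q'_\mu[Y].$$
By Steps 1 and 2, $G$ is the part of this sum with $\mu_1<k$.
\end{proof}

\section{Conclusion}

The difference conditions, Durfee dissections and paths of Theorem \ref{cm} remain equinumerous for any set of colors. The successive ranks defined here agree with them exactly in the range of Proposition \ref{ranks}. That proposition does not rule out another natural notion of rank that works for all colors.

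Several other questions are not settled here. Our proof of $B_{k,i}=D_{k,i}$ is not bijective. For general bicolored overpartitions we have only the difference conditions and the series. We have not treated the parity conditions of the even moduli \cite{clm,lm,hjz}, nor the problem on hook differences raised in \cite{cm}.

\end{document}
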